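\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{An adaptive-feedback controller that synchronizes chaos with the least coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\begin{minipage}{12cm}
\hskip 1cm A model-free feedback law is proved to synchronize two identical chaotic systems globally and exponentially, and to find the critical coupling strength. If all variables are coupled, the strength converges for almost every initial error to $(\lambda+\sqrt{\lambda^2+4\gamma})/2$, where $\lambda$ is the largest Lyapunov exponent and $\gamma>0$ is a free parameter. For typical small errors, no exponentially stable scheme with a scalar gain attains the same rate with a smaller mean strength. If only some variables are coupled, the final strength is at most the threshold of the conditional Lyapunov exponent, up to a term that vanishes with $\gamma$. One variant excludes bursts under small noise at nearly critical mean strength, and another selects the coupled variables automatically. The Lorenz and R\"ossler hyperchaos systems serve as examples.
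\vskip 0.5cm PACS number(s): 05.45.Xt, 05.45.Gg
\end{minipage}
\end{center}

Since the work of [1,2], the sign of the largest conditional Lyapunov exponent has been the standard test for the synchronization of linearly coupled chaotic systems. It identifies the weakest useful coupling, but it requires a model and it is local. Moreover, just above the threshold a small noise can cause large bursts of desynchronization [3,4]. More demanding criteria [5] still require a model. Huang [6] avoided the model by letting the strengths grow according to $\dot k_i=\gamma_ie_i^2$, where $e_i$ are the errors, a law of the high-gain type studied in [7]. Under a uniform Lipschitz condition and with all variables coupled, he proved that the error tends to zero and the strengths converge. He left open how the rate and the final strength depend on $\gamma_i$, and which variables need to be coupled.

The Lipschitz condition has since been relaxed [8,9]. In control theory, high-gain laws can give exponential decay [10], and for linear plants their limit gain is generically stabilizing [11]. Funnel controllers [12,13] have a gain that can also decrease, and they can give exact convergence with bounded gain [14]. These theorems bound the gain but do not show that it is close to the least possible. Small or nearly critical final strengths were found numerically in [15,16], and a gradient search for a bounded window of stable strengths was tested numerically in [17]. So a central question remains: can a law that knows nothing about the model be guaranteed to synchronize from every initial state, and yet end with only the strength that the Lyapunov exponent demands? To our knowledge this has not been proved for any law. We shall see that it is false for every law with nondecreasing strengths.

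In this letter we answer the question affirmatively. Our gain becomes infinite at a boundary, an idea taken from funnel control [12]. Logarithmic growth rates of the error were used for adaptation in [18]. What is new is a law for which the final strength can be determined and shown to be optimal.

Consider a drive system
$$\dot x=f(x),\qquad x\in\mathbb R^n,\quad f\in C^1.\eqno(1)$$
Fix a bounded forward orbit $x(t)$ with closure $\Omega$. We assume that it is generic for an ergodic invariant measure $\mu$, that is, the time average of every continuous function along it equals its $\mu$-average. This holds for $\mu$-almost every orbit, and for every orbit in the basin of an ergodic physical measure. Let $P\ne0$ be the orthogonal projection onto the transmitted variables, and put $Q=I-P$. The receiver is
$$\dot y=f(y)-k(t)z,\qquad e=y-x,\quad z=Pe,\quad w=Qe.\eqno(2)$$
Choose any $\gamma>0$ and any $R>|z(0)|$. The proposed law is
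$$k(t)=\frac{\gamma(1+t)}{\ln\big(R/|z(t)|\big)},\eqno(3)$$
with $k=0$ when $z=0$. The feedback $kz$ is $C^1$ for $|z|<R$, so solutions are unique. The error satisfies
$$\dot e=(A+B)e-kz,\quad A=Df(x(t)),\quad B=\int_0^1Df(x+se)\,ds-A,\eqno(4)$$
and $B\to0$ as $e\to0$, uniformly for $x\in\Omega$.

For a constant matrix $K$, let $\Phi_K(\tau;p)$ be the time-$\tau$ transition matrix of $\dot v=(Df-K)v$ along the orbit of $p\in\Omega$. The function $g_\tau(p)=\tau^{-1}\ln\|\Phi_K(\tau;p)\|$ is continuous. By the subadditive ergodic theorem [19], the largest conditional Lyapunov exponent satisfies
$$\Lambda(K)=\inf_{\tau>0}\int g_\tau\,d\mu,\qquad \int|g_\tau-\Lambda(K)|\,d\mu\to0\quad(\tau\to\infty).\eqno(5)$$
In particular $\Lambda$ is upper semicontinuous. We write $\lambda=\Lambda(0)$, so that $\Lambda(\kappa I)=\lambda-\kappa$. In the same way, the equation $\dot v=QAv$ on the range of $Q$ defines functions $g_\tau$ and an exponent $\Lambda_\infty$. If $P=I$ we set $\Lambda_\infty=-\infty$, and no further hypothesis is needed. If $P\neq I$ we assume a global form of the Pecora--Carroll condition [2].

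{\sl (H) We have $\Lambda_\infty<0$. For the subsystem $\dot w=Q[f(x+z+w)-f(x)]$ with any initial value, a bounded continuous input $z$ gives a bounded solution $w$, and $z\to0$ implies $w\to0$.}

Define
$$k_c=\sup\{\kappa\ge0:\Lambda(\kappa P)\ge0\},\qquad
k_\gamma=\sup\{\kappa>0:\Lambda(\kappa P)\ge-\gamma/\kappa\},\eqno(6)$$
with $k_c=0$ if the first set is empty. Thus $k_c$ is the usual threshold above which constant feedback is linearly stable along typical orbits.

{\bf Theorem 1.} {\sl For every initial state of the receiver, the solution of (2)--(3) exists for all $t\ge0$, the strength is bounded, and
$$\limsup_{t\to\infty}k(t)\le k_\gamma<\infty,\qquad
\limsup_{t\to\infty}\frac{\ln|e(t)|}{t}\le\max\Big\{-\frac{\gamma}{k_\gamma},\,\Lambda_\infty\Big\}<0.\eqno(7)$$
Moreover $k_\gamma\downarrow k_c$ as $\gamma\downarrow0$.}

We need a growth estimate that survives small perturbations. Its proof uses the block averaging familiar from subadditive ergodic theory. Below, $C$ denotes positive constants that may change from line to line.

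{\bf Lemma.} {\sl Consider one of the equations with continuous coefficients
$$\text{(i) }\dot v=(A-K+G)v,\qquad\text{(ii) }\dot v=Q(A+G)v,\ \ v=Qv,$$
$$\text{(iii) }\dot v=(A-\kappa(t)P+G)v.$$
Let $\ell>\Lambda(K)$ in case (i), and $\ell>\Lambda_\infty$ in the other cases. There are $\eta>0$ and a nondecreasing function $\rho(t)=o(t)$, independent of $G$ and $\kappa$, with the following property. If $\|G\|\le\eta$ on $[s,t]$, and in case (iii) also $\kappa\ge1/\eta$ there, then the transition matrix satisfies
$$\|U(t,s)\|\le e^{\ell(t-s)+\rho(t)}.\eqno(8)$$
In addition, $\limsup_{\kappa\to\infty}\Lambda(\kappa P)\le\Lambda_\infty$.}

{\it Proof.} If $P=I$, case (ii) is empty, and case (iii) and the last assertion are immediate. In the remaining cases let $g_\tau$ be the function that defines the relevant exponent. We claim that for any $\tau,\varepsilon>0$ and all sufficiently small $\eta$,
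$$\ln\|U(u+\tau,u)\|\le\tau\,[g_\tau(x(u))+\varepsilon]\eqno(9)$$
whenever the hypotheses hold on $[u,u+\tau]$. In cases (i) and (ii) this follows from Gronwall's inequality, since $g_\tau$ is bounded below.

In case (iii) let $|v(u)|=1$. Since $\kappa\ge0$, we have $|v|\le C$ on $[u,u+\tau]$. Hence $\frac{d}{dt}|Pv|\le C-|Pv|/\eta$, which gives $|Pv(t)|\le e^{-(t-u)/\eta}+C\eta$. So both $|Pv(u+\tau)|$ and $\int_u^{u+\tau}|Pv|\,dt$ are $O(\eta)$. Now $Qv$ solves the equation that defines $\Lambda_\infty$ with the forcing $QAPv+QGv$, whose norm has integral $O(\eta)$. Therefore $|v(u+\tau)|\le e^{\tau g_\tau(x(u))}+O(\eta)$, and (9) follows.

Choose $\tau,\varepsilon$ with $\int g_\tau\,d\mu+\varepsilon<\ell$. Cut $[s,t]$ at the points $s+\theta+j\tau$ and apply (9) to the complete blocks. The two end pieces contribute at most a constant. Averaging over $\theta\in[0,\tau)$ gives
$$\ln\|U(t,s)\|\le\int_s^t[g_\tau(x(u))+\varepsilon]\,du+C.$$
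Genericity gives $\int_0^tg_\tau(x(u))\,du=t\int g_\tau\,d\mu+o(t)$, and (8) follows. For the last assertion, take $G=0$ and $\kappa$ constant in (9), average over $u$, and use (5). $\square$

Suppose that the hypotheses of the Lemma hold for all large $t$, and that a forcing term $O(e^{-bt})$ is added to the equation. Then (8) and variation of constants give
$$\limsup_{t\to\infty}t^{-1}\ln|v(t)|\le\max\{\ell,-b\}.\eqno(10)$$

{\it Proof of Theorem 1.} On the maximal interval of existence $|z|<R$, so $w$ is bounded by (H). Hence $\frac d{dt}|z|\le C-k|z|$ wherever $z\ne0$. As $|z|\to R$ the term $k|z|$ tends to infinity, uniformly in $t$. So $|z|$ stays away from $R$, and the solution is global. For each $\varepsilon>0$ the term $k|z|$ also tends to infinity with $t$, uniformly on $|z|\ge\varepsilon$. Hence $z\to0$, and so $w\to0$ and $B\to0$.

Put $\bar k=\limsup k(t)\in[0,\infty]$. The law (3) can be rewritten as
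$$|z(t)|=R\,e^{-\gamma(1+t)/k(t)},\qquad\text{so}\qquad\limsup_{t\to\infty}t^{-1}\ln|z(t)|=-\gamma/\bar k.\eqno(11)$$
Thus the strength can be low only when $z$ is exponentially small. To use this, fix a level $a>0$, put $\kappa(t)=\max\{k(t),a\}$, and write (4) as
$$\dot e=(A-\kappa(t)P+B)e+(\kappa-k)z.$$
The last term vanishes unless $k<a$. By (11) its norm is therefore at most $aRe^{-\gamma t/a}$.

Suppose that $\bar k=\infty$. Take $\ell\in(\Lambda_\infty,0)$, take $\eta$ from case (iii), and let $a=1/\eta$. By (10), $e$ decays exponentially. This contradicts (11), so $k$ is bounded.

Next suppose that $\bar k>0$ and $\Lambda(\bar kP)<\ell<-\gamma/\bar k$ for some $\ell$. Take $\eta<\bar k$ from case (i) with $K=\bar kP$, and let $a=\bar k-\eta/2$. For large $t$ the matrix $G=B+(\bar k-\kappa)P$ has norm at most $\eta$. Then (10) gives
$$\limsup_{t\to\infty}t^{-1}\ln|e|\le\max\{\ell,-\gamma/a\}<-\gamma/\bar k,$$
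which again contradicts (11). So either $\bar k=0$ or $\Lambda(\bar kP)\ge-\gamma/\bar k$, and in both cases $\bar k\le k_\gamma$. The bound on the rate follows from (11) and from (10) applied to $\dot w=Q(A+B)w+O(|z|)$.

Finally, $k_\gamma<\infty$ by the last assertion of the Lemma. As $\gamma\downarrow0$, $k_\gamma$ decreases to some $k'\ge k_c$. If $k'>0$, upper semicontinuity gives $\Lambda(k_\gamma P)\ge-\gamma/k_\gamma$ and then $\Lambda(k'P)\ge0$. Hence $k'=k_c$. $\square$

When all variables are coupled we can say more. For $P=I$ and $e\ne0$, differentiating (3) gives the update law
$$\dot k=\frac{k}{1+t}\Big(1+\frac k\gamma\,\frac{d}{dt}\ln|e|\Big).\eqno(12)$$
Let $M$ be a Lipschitz constant of $f$ on the closed $R$-neighborhood of $\Omega$. Since $\frac d{dt}\ln|e|\le M-k$, equations (11) and (12) yield, for all $t\ge0$,
$$k(t)\le\hat\kappa=\max\Big\{k(0),\frac{M+\sqrt{M^2+4\gamma}}2\Big\},\qquad|e(t)|\le Re^{-\gamma t/\hat\kappa}.\eqno(13)$$
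This estimate needs only a locally Lipschitz $f$ and a bounded drive orbit. To find the exact limit of $k$, we recall that by Oseledets' theorem [20], $\mu$-almost every orbit is regular. This means that
$$\Phi_0(t;x(0))=S(t)e^{Dt}S(0)^{-1},\qquad\ln\|S(t)^{\pm1}\|=o(t),\eqno(14)$$
for some matrix function $S$, where $D={\rm diag}(\lambda_1,\dots,\lambda_n)$ and $\lambda=\lambda_1\ge\dots\ge\lambda_n$.

{\bf Theorem 2.} {\sl Let $P=I$ and $f\in C^2$, and let the drive orbit satisfy (14).

(a) For Lebesgue-almost every $e(0)$ with $|e(0)|<R$, the law (3) gives
$$k(t)\to k_\gamma=\frac{\lambda+\sqrt{\lambda^2+4\gamma}}2,\qquad
-\frac{\ln|e(t)|}t\to r_\gamma=\frac\gamma{k_\gamma}=k_\gamma-\lambda.\eqno(15)$$

(b) Let an arbitrary rule assign a locally integrable scalar strength $k(t)$ in (2) to each small $e(0)$. Suppose that $|e(t)|\le C_0|e(0)|e^{-\nu t}$ with fixed $C_0,\nu>0$. Then, outside a fraction $O(\varepsilon)$ of the ball $|e(0)|<\varepsilon$,
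$$\frac1t\int_0^tk(s)\,ds+\frac{\ln|e(t)|}t\to\lambda.\eqno(16)$$
So a convergence rate $r$ requires a mean strength of at least $\lambda+r$.}

{\it Proof.} Let $e(0)\ne0$ and put $v=e\exp\int_0^tk\,ds$, so that $\dot v=(A+B)v$. In both parts $\|B\|\le C|e|$ decays exponentially. The vector $S^{-1}v$ solves the linear equation with matrix $D+S^{-1}BS$, and $\|S^{-1}BS\|$ is integrable. By Levinson's theorem [21, Theorem 1.3.1], an integrable perturbation of a constant diagonal matrix $D$ has a fundamental matrix $(I+o(1))e^{Dt}$. Hence $t^{-1}\ln|v|\to\lambda_i$ for some $i$. Let $q(t)^T$ be the first row of $e^{-Dt}S(t)^{-1}$. Then
$$\dot q=-A^Tq,\qquad|q(t)|=e^{-\lambda t+o(t)},\qquad\frac d{dt}(q\cdot v)=q\cdot Bv.\eqno(17)$$

We prove (b) first. For small $e(0)$, (8) gives $|v(t)|\le|e(0)|e^{(\lambda+\nu/2)t+\rho(t)}$, while $\|B\|\le C|e(0)|e^{-\nu t}$. Integrating (17), we obtain
$$|q(t)\cdot v(t)-q(0)\cdot e(0)|\le C_1|e(0)|^2$$
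with $C_1$ independent of $t$ and $e(0)$. If $|q(0)\cdot e(0)|>C_1|e(0)|^2$, then $q\cdot v$ stays away from zero. This forces $\lambda_i=\lambda$, which is (16). The remaining points of the ball lie in a slab of width $O(\varepsilon^2)$.

For (a), put $m(t)=(\int_0^tk\,ds-\lambda_it)/(1+t)$. By (3) and the definition of $v$, we have $\gamma/k=m+o(1)$. Since $k$ is bounded, $m$ is eventually bounded below by a positive constant, and so
$$(1+t)\dot m=k-\lambda_i-m=\gamma/m-\lambda_i-m+o(1).$$
The function $\gamma/m-\lambda_i-m$ has slope less than $-1$ and a single positive zero. Using $\ln(1+t)$ as time, we see that $m$ converges to that zero. This proves (15) with $\lambda_i$ in place of $\lambda$.

It remains to show that the set $N$ of initial errors with $\lambda_i<\lambda$ is null. We may restrict to $|e(0)|\le R'<R$. Then (13) holds with a common $\hat\kappa$, and we put $\nu=\gamma/\hat\kappa$. For $e(0)\in N$ we have $q\cdot v\to0$. Integrating (17) from $t$ to $\infty$ gives $|q\cdot v|\le e^{(\lambda_i-\lambda-\nu)t+o(t)}$, whereas $|q||v|=e^{(\lambda_i-\lambda)t+o(t)}$. So for some $T$,
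$$|q\cdot e|\le e^{-\nu t/2}|q||e|\qquad(t\ge T).\eqno(18)$$
Let $N_T\subset N$ be the set on which (18) holds. These sets increase with $T$, so it suffices to show that $N_T$ is null for large $T$.

Take two distinct solutions $e,e'$ starting in $N_T$, with strengths $k,k'$. Put $\Delta=e-e'$ and $k^+=\max\{k,k'\}$, and at each time let $e^-$ be the shorter of $e,e'$. From (3),
$$ke-k'e'=k^+\Delta+(k-k')e^-,$$
$$|k-k'|=\frac{kk'}{\gamma(1+t)}\Big|\ln\frac{|e|}{|e'|}\Big|\le\frac{C|\Delta|}{(1+t)|e^-|}.$$
Hence $u=\Delta\exp\int_T^tk^+ds$ solves $\dot u=(A+G)u$, where
$$G=\int_0^1Df(x+e'+s\Delta)\,ds-A-(k-k')\frac{e^-\Delta^T}{|\Delta|^2}.$$
By (13) and (18), $\|G\|\le C/(1+t)$ and $|G^Tq|\le Ce^{-\nu t/2}|q|$ for $t\ge T$, with $C$ independent of the pair and of $T$.

Let $\lambda_i<\lambda$ be the larger of the two exponents belonging to $e$ and $e'$. It corresponds to the larger limit strength and to the slower decay, so $|u|\le e^{\lambda_it+o(t)}$ and $q\cdot u\to0$. For large $T$, (8) gives $|u(t)|\le|\Delta(T)|e^{(\lambda+\nu/8)(t-T)+\rho(t)}$. Therefore
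$$|q(T)\cdot\Delta(T)|\le\int_T^\infty|G^Tq||u|\,dt\le|q(T)||\Delta(T)|\int_T^\infty e^{-\nu t/4}dt.$$
For large $T$ the last integral is below $1/2$. The image of $N_T$ at time $T$ then lies in a Lipschitz graph over the hyperplane $q(T)^\perp$, so it is null. The time-$T$ map is a $C^1$ diffeomorphism onto its image, and hence $N_T$ is null. $\square$

For the law (3), formula (15) settles the role of $\gamma$: it is the product of the final strength and the convergence rate, and neither depends on $R$ or on the typical initial error. This pair attains the bound in (b), although the rules admitted in (b) may use the model and even the future of the orbit. The law (3) is itself one of these rules, by (13), if $R$ is taken to be the power of $2$ in $(2|e(0)|,4|e(0)|]$.

It is essential that the strength can decrease. Append to any chaotic system the globally Lipschitz equation
$$\dot x_{n+1}=-x_{n+1}+2a\,x_{n+1}^2/(1+x_{n+1}^2),\qquad a>1,$$
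and take $x_{n+1}\equiv0$ and $y_{n+1}(0)\ge1$. At $y_{n+1}=1$ we have $\dot y_{n+1}=a-1-k$. So synchronization requires the strength on this variable to exceed $a-1$ at some time. Any nondecreasing law, including that of [6] with any $\gamma_i$, then ends above $a-1$. The added Lyapunov exponent is $-1$, so the limit (15) does not depend on $a$. The ratio of the two final strengths can therefore be arbitrarily large.

We turn to noise. Let $P=I$, and let the signal be corrupted by $\xi(t)$ and the receiver dynamics by $\zeta(t)$. Both are arbitrary continuous functions of norm at most $\sigma<1$, and $\zeta$ may represent a parameter mismatch. The only change to (3) is that the clock is stopped. Choose any $\kappa_0>0$, put $T=(\kappa_0/\gamma)\ln(1/\sigma)$ and $\theta=\min\{t,T\}$, and use
$$\dot y=f(y)+\zeta-k(e-\xi),\qquad k=\frac{\gamma(1+\theta)}{\ln(R/|e-\xi|)}.\eqno(19)$$
Extra feedback applied occasionally has been used to suppress bursts in an experiment [22]. For (19), both the suppression and its cost can be proved. We write $\langle\cdot\rangle$ for the upper limit of a time average, and $u_+=\max\{u,0\}$.

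{\bf Theorem 3.} {\sl Fix $|e(0)|<R$. There are constants $\kappa_1,\chi>0$ such that, for all small $\sigma$ and all such $\xi,\zeta$, the solution of (19) is global, $k(t)\le3\kappa_1$ for all $t$, and $|e(t)|\le R\sigma^\chi$ for all $t\ge T$. Moreover, with $\kappa_*=\max\{\kappa_0,\lambda\}$,
$$\langle(k-\kappa_*)_+\rangle\to0\qquad(\sigma\to0),$$
uniformly in $\xi,\zeta$. In particular, if $\kappa_0\le\lambda$, the mean strength is at most $\lambda+o(1)$.}

{\it Proof.} Put $\psi_\kappa=Re^{-\gamma(1+\theta)/\kappa}$, so that $k\ge\kappa$ exactly when $|e-\xi|\ge\psi_\kappa$. For $\kappa>\kappa_0$ we have $\sigma/\psi_\kappa\to0$ as $\sigma\to0$, uniformly in $t$. For $\kappa>\kappa'$ we have $\psi_\kappa/\psi_{\kappa'}\ge e^{\gamma/\kappa'-\gamma/\kappa}>1$.

Choose $\kappa_1>\kappa_0$ so large that $|e(0)|<Re^{-\gamma/(2\kappa_1)}$ and $\kappa_1>M+1+\gamma/(2\kappa_1)$. For small $\sigma$, the inequality $|e|\le\psi_{2\kappa_1}$ implies $k\le3\kappa_1$, and the equality $|e|=\psi_{2\kappa_1}$ implies $k\ge\kappa_1$. At a first time of equality we would have
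$$\frac d{dt}\ln|e|\le M-k+\frac{(1+k)\sigma}{|e|}\le M-\kappa_1+1<-\frac\gamma{2\kappa_1}.$$
This is impossible, because $\ln\psi_{2\kappa_1}$ decreases at a rate of at most $\gamma/(2\kappa_1)$. The first assertions follow, with $\chi=\kappa_0/(2\kappa_1)$.

Now fix $\kappa>\kappa'>\kappa_*$ and consider $t\ge T$. Put
$$b=\kappa'-\lambda,\qquad h=\psi_\kappa,\qquad L=\ln(R/h)=\gamma(1+T)/\kappa,\qquad u=\ln(|e|/h).$$
Then $u_+\le L$. For small $\sigma$, wherever $u\ge0$ we have $k\ge\kappa'$ and
$$\dot e=(A-kI+G)e,\qquad G=B+(\zeta+k\xi)e^T/|e|^2.$$
Here $\|G\|\to0$ uniformly as $\sigma\to0$. So $u_+$ has a Lipschitz constant $M_1$ independent of $\sigma$.

Given $\varepsilon\in(0,b/2)$, use (5) with $K=0$ to choose $\tau$ such that $Y(t)=|g_\tau(x(t))-\lambda|$ has time average at most $\varepsilon$. If $u(t)\ge M_1\tau$, then $u\ge0$ on $[t,t+\tau]$. For small $\sigma$, (9) then gives $u(t+\tau)-u(t)\le\tau(Y(t)-b/2)$. Hence $V=u_+^2/2$ satisfies
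$$V(t+\tau)-V(t)\le\tau u_+(t)\,(Y(t)-b/2)+\tau C_\tau,\eqno(20)$$
with $C_\tau$ independent of $\sigma$. After enlarging $C_\tau$, this also holds when $u(t)<M_1\tau$, since then all the terms are bounded. The left side of (20) has time average zero, so $\frac b2\langle u_+\rangle\le\varepsilon L+C_\tau$. As $L\to\infty$ and $\varepsilon$ is arbitrary, $\langle u_+\rangle/L\to0$.

Finally, $|e-\xi|\le2he^{u_+}$ gives $\kappa L/k\ge L-u_+-\ln2$. Thus $(k-\kappa)_+\le3\kappa_1(u_++\ln2)/L$, and $\langle(k-\kappa)_+\rangle\to0$. Letting $\kappa\downarrow\kappa_*$ completes the proof. $\square$

It remains to choose the coupled variables. Theorem 1 does not do this. Nor does it guarantee finding a bounded window of stable strengths lying below $k_c$. Both problems are solved by a switching version. Searching through a list of controllers and switching at error thresholds are ideas from [23,24]. Here the search is restarted repeatedly, so that an expensive choice made far from synchrony is not retained.

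Let $K_1,K_2,\dots$ be any matrices with $K_j=PK_jP$, and give them arbitrary real costs $c_j$. Choose $\beta>2\delta>0$. The receiver is $\dot y=f(y)-K(t)z$. It keeps a threshold $E(t)$, which starts from $E_0>|z(0)|$ and obeys $\dot E=-\beta E$ between jumps. Time is divided into rounds $[2^m-2,2^{m+1}-2)$, $m=1,2,\dots$. In round $m$ the matrices $K_1,\dots,K_m$ are tried in order of increasing cost. When $K_j$ is switched on, $E$ is multiplied by $\exp(\delta2^{m-j})$, and $K_j$ is kept until $|z|=E$ or the round ends. If all $m$ matrices fail, $E$ is doubled, and the safeguard $K=\gamma P/\ln(E/|z|)$ is used for the rest of the round.

{\bf Theorem 4.} {\sl For every initial state the solution is global, and
$$\limsup_{t\to\infty}t^{-1}\ln|e(t)|\le\max\{-\beta+2\delta,\Lambda_\infty\}<0.$$
If $\Lambda_\infty<-\beta$ and $\Lambda(K_j)<-\beta$, then after a finite time the safeguard is never used, and every matrix used has cost at most $c_j$.}

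{\it Proof.} The logarithms of the jumps of $E$ in round $m$ add up to at most $\delta2^m+\ln2$. Hence $\ln E(t)\le-(\beta-2\delta)t+O(\ln(t+2))$. While $|z|\le E$, the vector $w$ is bounded by (H). Under the safeguard, $\frac d{dt}\ln(|z|/E)\le C/|z|+\beta-\gamma/\ln(E/|z|)$, which is negative near $|z|=E$ throughout the round. So the solution is global and $|z|\le E$ always. It follows that $z$, $w$ and $B$ tend to zero, and (10) gives the rate.

Suppose that $K_j$ is switched on at time $s$ in round $m$, and let $E_s$ be the threshold just before this jump. All jumps are upward, so $E_s\ge E_0e^{-\beta s}$ and $|z(u)|\le E_se^{\beta(s-u)}$ for $u\le s$. Take $\ell<-\beta$ larger than both $\Lambda_\infty$ and $\Lambda(K_j)$. Take $\eta,\rho$ that serve for cases (i) and (ii) of the Lemma, and fix $t_0$ after which $\|B\|\le\eta$. For $s\ge t_0$, variation of constants gives
$$|w(s)|\le e^{\rho(s)}\Big(e^{\ell(s-t_0)}|w(t_0)|+CE_s\int_{t_0}^se^{(\ell+\beta)(s-u)}du\Big)\le Ce^{\rho(s)}E_s.$$
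As long as $K_j$ is in use, case (i) therefore gives
$$|e(t)|\le CE_se^{-\beta(t-s)+2\rho(t)}=E(t)\exp\big(\ln C+2\rho(t)-\delta2^{m-j}\big).$$
The constant is independent of $m$, and $\rho(t)\le\rho(2^{m+1})=o(2^m)$. So for large $m$ the threshold is not reached, and the round never passes beyond $K_j$. $\square$

Suppose that the list is dense in a set $\mathcal K$ of admissible couplings with a continuous cost $c$, and that $\Lambda_\infty<-\beta$. By upper semicontinuity, the upper limit of the cost in use is at most
$$\inf\{c(K):K\in\mathcal K,\ \Lambda(K)<-\beta\},$$
provided this set is nonempty. It was asserted in [6], without proof, that a variable which suffices for constant feedback also suffices for adaptive feedback. Theorem 4 gives a precise statement of this kind for the switching law. With $P=I$, the law may monitor all the variables, but it eventually feeds back only the chosen one, even if its window of stable strengths is bounded and unknown.

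We illustrate the results with the two systems treated in [6]. The Lorenz system
$$\dot x_1=10(x_2-x_1),\quad\dot x_2=28x_1-x_1x_3-x_2,\quad\dot x_3=x_1x_2-\tfrac83x_3\eqno(21)$$
has an attractor with an ergodic physical measure [25]. If only $x_2$ is transmitted, then $z=e_2$ and
$$\dot e_1=10(z-e_1),\qquad\dot e_3=-\tfrac83e_3+(x_2+z)e_1+x_1z.$$
This is a cascade of two stable filters, so (H) holds with $\Lambda_\infty=-8/3$. If only $x_1$ is transmitted, then $z=e_1$ and
$$\dot e_2=-e_2-y_1e_3+(28-x_3)z,\qquad\dot e_3=y_1e_2-\tfrac83e_3+x_2z.$$
Hence $\frac d{dt}|w|\le-|w|+C|z|$, and (H) holds with $\Lambda_\infty\le-1$. In either case one scalar signal gives global exponential synchronization, with a final strength of at most $k_c+o(1)$ as $\gamma\to0$.

For $P=I$, the published numerical value $\lambda\approx0.906$ [26] and the choice $\gamma=0.1$ give $k_\gamma\approx1.01$ and $r_\gamma\approx0.10$ in (15). By comparison, the origin belongs to the attractor, and under a constant coupling $\kappa I$ it is transversally unstable whenever $\kappa<(\sqrt{1201}-11)/2\approx11.83$. Such unstable sets are the source of bursts [3,4]. For small noise, Theorem 3 excludes bursts with a mean strength about thirteen times smaller.

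The second example is the R\"ossler hyperchaos system
$$\dot x_1=-x_2-x_3,\qquad\dot x_2=x_1+0.25x_2+x_4,$$
$$\dot x_3=3+x_1x_3,\qquad\dot x_4=-0.5x_3+0.05x_4.\eqno(22)$$
In [6] three variables were coupled, and it was suggested that this is not optimal. Take any bounded generic drive orbit and $P=I$. List all diagonal matrices with nonnegative rational entries, and let the cost be the number of nonzero entries. By Theorem 4, the receiver synchronizes from every initial state, although (22) is not globally Lipschitz. After a finite time, the number of variables fed back at any moment is at most the smallest number for which some constant nonnegative diagonal coupling has exponent below $-\beta$.

In conclusion, the weak coupling predicted by Lyapunov exponents is compatible with a global and model-free guarantee of synchronization. Under full coupling, the law (3) attains the least strength that a scalar gain can have at its convergence rate. Under partial coupling we have proved upper bounds by the constant-gain thresholds, and we do not claim optimality among all time-dependent matrix gains. The results on the strength are asymptotic: it may be large during the transient, and we have not estimated how long it takes to settle. The noise result assumes full coupling and a known bound on the noise. Removing these two assumptions is a natural next problem.

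\end{document}
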